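\documentclass[a4paper]{amsart}
\usepackage[colorlinks=true]{hyperref}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\KK}{\mathbb K}
\newcommand{\RN}[2]{[#1,#2]_{_{RN}}}

\begin{document}

\title{Nijenhuis hierarchies on $L_\infty$-algebras and symmetric polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short non-inductive proof of the theorem of Azimi, Laurent-Gengoux and Nunes da Costa according to which a Nijenhuis form on a (curved) $L_\infty$-algebra generates a hierarchy of compatible $L_\infty$-structures. The theorem reduces to the fact that a symmetric polynomial in $x$ and $y$ is a polynomial in $x+y$ and $x^2+y^2$.
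\end{abstract}

\maketitle

\section*{Introduction}

An $L_\infty$-algebra, in the sense of Lada and Stasheff \cite{LS}, is a graded vector space with a sequence of multilinear brackets obeying generalized Jacobi identities. The brackets can be gathered into one vector valued form $\mu$ of degree $1$, and the identities into one equation, $\RN{\mu}{\mu}=0$, written with the Richardson-Nijenhuis bracket. For ordinary Lie brackets, Kosmann-Schwarzbach and Magri \cite{KSM} showed that repeated deformation by a Nijenhuis operator gives a hierarchy of compatible Lie brackets. Azimi, Laurent-Gengoux and Nunes da Costa \cite{ALC} carried this over to $L_\infty$-algebras. They call a form $\cN$ of degree zero Nijenhuis if deforming $\mu$ twice by $\cN$ has the same effect as deforming it once by some form $\cK$ that commutes with $\cN$. The main theorem of their general theory \cite[Theorem 2.4]{ALC} states that the successive deformations $\mu_k$ of $\mu$ by $\cN$ are then pairwise compatible $L_\infty$-structures, and that $\cN$ is Nijenhuis for each of them.

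The proof in \cite{ALC} has four steps. A preliminary proposition on weak Nijenhuis forms deals with $\mu_1$. Then three inductions establish, in turn, the Nijenhuis property for $\mu_k$, the equation $\RN{\mu_k}{\mu_k}=0$, and the equation $\RN{\mu_k}{\mu_l}=0$ for $k\neq l$. A similar scheme was used earlier for Courant algebroids by Antunes, Laurent-Gengoux and Nunes da Costa \cite[Section 2.1]{AnLC}. The theorem also appears in \cite{Azimi} and is recalled in \cite{ALC2}; we know of no proof along other lines.

In this note we obtain all the equations $\RN{\mu_k}{\mu_l}=0$ in one step. The idea is to write $x^ky^l$ for $\RN{\mu_k}{\mu_l}$. The adjoint actions of $\cN$ and $\cK$ become the multiplications by $x+y$ and by $x^2+y^2$, and these two polynomials generate all the symmetric ones. So every $\RN{\mu_k}{\mu_l}$ is the image of $\RN{\mu}{\mu}$ under a linear operator. The argument needs no induction and no weak Nijenhuis forms, and it does not separate $k=l$ from $k\neq l$. It also computes $\RN{\mu_k}{\mu_l}$ when $\mu$ does not satisfy the Jacobi identities.

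The device of turning a derivation into multiplication by $x+y$ is borrowed from the symbolic method of Gel'fand and Dikii \cite{GD} for differential polynomials. Polynomial rings acting on tensors were used by Bogoyavlenskij \cite{Bog} to derive identities for Nijenhuis and Haantjes torsions. For the hierarchy of a Poisson-Nijenhuis manifold, Monterde \cite{Mon} gave a non-inductive proof by other means, namely a two-parameter family of structures.

There are three sections. Section 1 contains the standard facts on the Richardson-Nijenhuis bracket on which any proof relies; we prove them, so that no result is imported from elsewhere. Section 2 contains the theorem and its proof. In Section 3, which is not needed for the theorem, we make the resulting identity explicit and show that the commutation of $\cN$ and $\cK$ cannot be omitted.

\section{Vector valued forms and $L_\infty$-algebras}

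In this section we fix the notation, which agrees with that of \cite{ALC}, and check the one property of the bracket that we need.

Let $E=\oplus_{i\in\mathbb Z}E_i$ be a graded vector space, of any dimension, over $\KK=\mathbb R$ or $\mathbb C$, and let $S(E)=\oplus_{i\geq0}S^i(E)$ be its graded symmetric algebra. A \emph{symmetric vector valued form}, or simply a \emph{form}, of degree $\bar K$ is a linear map $K:S(E)\to E$ of degree $\bar K$. Equivalently, it is a sequence of graded symmetric $i$-linear maps of degree $\bar K$, one for each $i\geq 0$. The component $K(1)\in E$ is called the \emph{curvature} of $K$.

Given homogeneous $X_1,\dots,X_n\in E$ and $I\subset\{1,\dots,n\}$, let $X_I\in S(E)$ be the product of the $X_i$, $i\in I$, in increasing order, with $X_\emptyset=1$. For a decomposition $\{1,\dots,n\}=I\sqcup J$, let $\epsilon(I,J)$ be the Koszul sign in $X_1\cdots X_n=\epsilon(I,J)X_IX_J$, and similarly for three subsets. The \emph{insertion} of $K$ in $L$ and their \emph{Richardson-Nijenhuis bracket} are the forms
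\begin{align*}
\iota_KL\,(X_1\cdots X_n)&=\sum_{I\sqcup J}\epsilon(I,J)\,L\big(K(X_I)X_J\big),\\
\RN{K}{L}&=\iota_KL-(-1)^{\bar K\bar L}\iota_LK .
\end{align*}
Empty subsets are allowed, and the sum is finite. Notice that the bracket is symmetric on forms of degree $1$.

\begin{defn}
A \emph{curved $L_\infty$-structure} on $E$ is a form $\mu$ of degree $1$ satisfying the generalized Jacobi identities $\iota_\mu\mu=0$, that is, $\RN{\mu}{\mu}=0$. It is an \emph{$L_\infty$-structure} if moreover $\mu(1)=0$. Two such structures $\mu$ and $\nu$ are \emph{compatible} if $\RN{\mu}{\nu}=0$.
\end{defn}

The following lemma is a case of the classical graded Jacobi identity, see \cite{NR, LM}.

\begin{lem}\label{lem:der}
If $N$ is a form of degree zero then, for all forms $L$ and $M$,
\[
\RN{N}{\RN{L}{M}}=\RN{\RN{N}{L}}{M}+\RN{L}{\RN{N}{M}}.
\]
\end{lem}

\begin{proof}
Let $K$ be any form, and expand $\iota_K\iota_LM$ on $X_1\cdots X_n$. The terms in which the value of $K$ is an argument of $L$ add up to $\iota_{\iota_KL}M$. The remaining ones add up to
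\[
\sum_{I\sqcup J\sqcup R}\epsilon(I,J,R)\,(-1)^{\bar L(\bar K+|X_I|)}\,M\big(K(X_I)L(X_J)X_R\big).
\]
Exchanging $K$ with $L$, and $I$ with $J$, multiplies this sum by $(-1)^{\bar K\bar L}$. Hence
\[
\iota_{\RN{K}{L}}=\iota_K\iota_L-(-1)^{\bar K\bar L}\iota_L\iota_K .
\]
With $s=(-1)^{\bar L\bar M}$, this gives
\begin{align*}
\RN{N}{\RN{L}{M}}&=\iota_N\iota_LM-s\,\iota_N\iota_ML-\iota_L\iota_MN+s\,\iota_M\iota_LN,\\
\RN{\RN{N}{L}}{M}&=\iota_N\iota_LM-\iota_L\iota_NM-s\,\iota_M\iota_NL+s\,\iota_M\iota_LN,\\
\RN{L}{\RN{N}{M}}&=\iota_L\iota_NM-\iota_L\iota_MN-s\,\iota_N\iota_ML+s\,\iota_M\iota_NL,
\end{align*}
and the first line is the sum of the other two.
\end{proof}

\section{Nijenhuis forms and their hierarchies}

In this section we recall the definition of a Nijenhuis form and prove the hierarchy theorem.

\begin{defn}[\cite{ALC}]\label{def:Nij}
Let $\mu$ be a form of degree $1$, and let $\cN$ and $\cK$ be forms of degree zero. Then $\cN$ is \emph{Nijenhuis} with respect to $\mu$, with \emph{square} $\cK$, if
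\[
\RN{\cN}{\RN{\cN}{\mu}}=\RN{\cK}{\mu}\qquad\text{and}\qquad\RN{\cN}{\cK}=0.
\]
\end{defn}

We write
\[
D=\RN{\cN}{\,\cdot\,},\qquad \Delta=\RN{\cK}{\,\cdot\,},\qquad \mu_k=D^k\mu\quad(k\geq0).
\]
All these forms may have curvature. Since $\RN{\cN}{L}(1)=L(\cN(1))-\cN(L(1))$, the forms $\mu_k$ have none when $\mu$ and $\cN$ have none.

\begin{thm}[{\cite[Theorem 2.4]{ALC}}]\label{thm:main}
Let $\mu$ be a (curved) $L_\infty$-structure on $E$ and let $\cN$ be Nijenhuis with respect to $\mu$, with square $\cK$. Then, for all $k,l\geq0$,
\begin{itemize}
\item[(i)] $\mu_k$ is a (curved) $L_\infty$-structure, with respect to which $\cN$ is Nijenhuis with square $\cK$;
\item[(ii)] $\RN{\mu_k}{\mu_l}=0$.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma \ref{lem:der}, $D$ and $\Delta$ are derivations of the bracket, and they commute because $\RN{\cN}{\cK}=0$. Therefore
\[
\Delta\mu_k=D^k\Delta\mu=\mu_{k+2},
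\]
which says that $\cN$ is Nijenhuis with respect to $\mu_k$, with square $\cK$.

Define a linear map $\Phi$ on $\KK[x,y]$ by $\Phi(x^ky^l)=\RN{\mu_k}{\mu_l}$. As $D$ and $\Delta$ are derivations that raise the index of $\mu_k$ by $1$ and by $2$, we have
\[
\Phi\big((x+y)f\big)=D\,\Phi(f),\qquad \Phi\big((x^2+y^2)f\big)=\Delta\,\Phi(f)
\]
for every polynomial $f$. The symmetric polynomial $x^ky^l+x^ly^k$ is of the form $P(x+y,\,x^2+y^2)$ for some polynomial $P$: in the variables $x+y$ and $x-y$ it is even in $x-y$, and $(x-y)^2=2(x^2+y^2)-(x+y)^2$. Thus
\begin{equation}\label{eq:main}
2\RN{\mu_k}{\mu_l}=\Phi(x^ky^l+x^ly^k)=P(D,\Delta)\,\Phi(1)=P(D,\Delta)\,\RN{\mu}{\mu}.
\end{equation}
The right hand side vanishes. This proves (ii), and the case $k=l$ completes (i).
\end{proof}

\begin{rem}
The mechanism is easiest to see when $\mu=\sum_a\nu_a$ is a finite sum with $D\nu_a=a\nu_a$, for distinct scalars $a$. Each $\nu_a$ is then a linear combination of the $\mu_k$, so that $\Delta\nu_a=a^2\nu_a$. Hence $D$ and $\Delta$ act on $\RN{\nu_a}{\nu_b}$ by the scalars $a+b$ and $a^2+b^2$. These two numbers determine the unordered pair $\{a,b\}$, so the terms of $\RN{\mu}{\mu}=0$ belonging to different pairs must vanish separately. The map $\Phi$ does the same work without any diagonalization.
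\end{rem}

\section{An explicit formula and an example}

Definition \ref{def:Nij} makes sense for any form $\mu$ of degree $1$, and the equation $\RN{\mu}{\mu}=0$ was used only after (\ref{eq:main}) had been established. Writing out the polynomial $P$, we get a more precise statement than Theorem \ref{thm:main}(ii).

\begin{prop}
Let $\mu$ be any form of degree $1$ and let $\cN$ be Nijenhuis with respect to $\mu$, with square $\cK$. Then, for all $l,r\geq0$,
\[
\RN{\mu_{l+r}}{\mu_l}=\frac{(D^2-\Delta)^l}{2^{\,l+r}}\sum_{0\leq 2j\leq r}\binom{r}{2j}D^{r-2j}(2\Delta-D^2)^j\,\RN{\mu}{\mu}.
\]
\end{prop}

\begin{proof}
Set $u=x+y$ and $q=x^2+y^2$, so that $2xy=u^2-q$ and $(x-y)^2=2q-u^2$. Since $2x=u+(x-y)$ and $2y=u-(x-y)$, the binomial formula gives
\[
\frac{x^{l+r}y^l+x^ly^{l+r}}{2}=(xy)^l\,\frac{x^r+y^r}{2}
=\frac{(u^2-q)^l}{2^{\,l+r}}\sum_{0\leq 2j\leq r}\binom{r}{2j}u^{r-2j}(2q-u^2)^j .
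\]
Now apply (\ref{eq:main}).
\end{proof}

In \cite{ALC}, a form that satisfies the first equation of Definition \ref{def:Nij}, but not necessarily the second, is called \emph{co-boundary Nijenhuis}. Theorem \ref{thm:main} fails for such forms, even on a cochain complex.

\begin{ex}
Let $E=E_0\oplus E_1\oplus E_2$, where $E_0$, $E_1$ and $E_2$ have bases $\{v\}$, $\{e_0,\dots,e_4\}$ and $\{w\}$. We describe linear maps on $E$, seen as forms with only a unary component, by listing their non-zero values on basis vectors. Set
\begin{align*}
\mu&:\quad v\mapsto e_0,\quad e_4\mapsto w,\\
\cN&:\quad e_i\mapsto e_{i+1}\quad(0\leq i\leq 3),\\
\cK&:\quad e_0\mapsto -e_2,\quad e_2\mapsto e_4.
\end{align*}
Since $\mu\circ\mu=0$, the form $\mu$ is an $L_\infty$-structure. For a linear map $L$ we have $\RN{\cN}{L}=L\circ\cN-\cN\circ L$, and likewise for $\cK$. It follows that
\begin{align*}
\mu_1&:\quad v\mapsto -e_1,\quad e_3\mapsto w,\\
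\mu_2=\RN{\cK}{\mu}&:\quad v\mapsto e_2,\quad e_2\mapsto w.
\end{align*}
So $\cN$ is co-boundary Nijenhuis with respect to $\mu$. However, $\mu_2(\mu_2(v))=w\neq0$, and $\mu_2$ is not an $L_\infty$-structure.
\end{ex}

\end{document}
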